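\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\eqa}{\stackrel{\mathrm{alg}}{=}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Wilf--Zeilberger Conjecture\\ for Mixed Hypergeometric Terms}
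\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilf and Zeilberger predicted in 1992 that holonomicity and properness are the
same condition on a hypergeometric term. Up to conjugacy, this was confirmed by
Abramov and Petkov\v{s}ek for discrete variables, and by Chen and Koutschan for
discrete and continuous variables together. We give a short, self-contained
proof of the theorem of Chen and Koutschan. We define the zeros and poles of a
term by comparing it with a distant shift of itself. They determine its
multiplicative structure, and each direction of the theorem then becomes a
dimension count. The proof does not use the Ore--Sato theorem, its mixed
extension, the discrete case of the conjecture, or any closure property of
holonomic functions.
\end{abstract}

\begin{keyword}
Wilf--Zeilberger conjecture \sep hypergeometric term \sep properness \sep
holonomic function \sep valuation
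\end{keyword}

\end{frontmatter}

\section{Introduction}\label{SECT:intro}

Zeilberger's approach to special function identities~\cite{Zeilberger1990}
applies to \emph{holonomic} functions, a class defined by a dimension
condition. For hypergeometric terms one would like to replace this condition
by one that can be read off from a formula. Wilf and Zeilberger~\cite{Wilf1992}
singled out the explicit class of \emph{proper} terms and proposed the
following.

\begin{conj}[Wilf and Zeilberger, 1992]\label{CONJ:wz}
The holonomic hypergeometric terms are exactly the proper ones.
\end{conj}

Some interpretation is needed, because $|k_1-k_2|$ is holonomic without being
proper~\cite{AbramovPetkovsek2002}. For discrete variables,
Payne~\cite{Payne1997} showed that holonomic terms are piecewise proper, and
Abramov and Petkov\v{s}ek~\cite{AbramovPetkovsek2002} showed that they are
conjugate to proper terms. Chen and Koutschan~\cite{ChenKoutschan2019}
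established the conjugate version for any number of discrete and continuous
variables. Their result is Theorem~\ref{THM:main} below, and theirs is the only
earlier proof of it that we know.

That proof has three stages. First, a term is split into a rational function
and a proper term. This uses the structure theorem of Chen, Feng, Fu and
Li~\cite{Chen2011}, the Ore--Sato theorem~\cite{Ore1930,Sato1990}, and the
integration of closed rational $1$-forms. Second, the proper factor is shown to
be holonomic and is divided out. This uses the Bernstein--Kashiwara equivalence
of holonomicity and D-finiteness, Lipshitz's theorem on
diagonals~\cite{Lipshitz1988}, and the holonomicity of discrete proper terms.
Third, the rational factor is treated by an elimination argument and by the
known discrete case.

Of these tools we keep only the integration of $1$-forms, which we prove in one
paragraph. The saving comes from a single definition. If $q$ is an irreducible
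polynomial whose first discrete variable is~$k_j$, and $S_j$ is the shift
in~$k_j$, we set
\[
  \nu_q(H)=\ord_q\bigl(H/S_j^sH\bigr)\qquad\text{for large }s.
\]
This integer behaves like the order of a meromorphic function along $q=0$. The
rational factor and the factorials of~$H$ can be written down from these
orders. Moreover, an argument about poles can now be applied to $H$ itself, so
there is no need to reduce to the rational case. The holonomicity of proper
terms is obtained separately, by counting piecewise polynomials.

Several ideas are borrowed. Valuations transported along a shift orbit were
used for univariate recurrences by van Hoeij~\cite{vanHoeij1999}; see
also~\cite{Chen2020}. Sorting irreducible factors into shift orbits is the
basis of the Ore--Sato theorem; see~\cite{Sato1990} and
\cite[Sect.~1.1]{LoeserSabbah1991}. The argument that an extreme pole cannot
cancel is applied to rational functions in \cite[Sect.~6]{ChenKoutschan2019},
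where ideas of Payne are acknowledged; for the discrete case
see~\cite{Payne1997,AbramovPetkovsek2002}. We combine it with the count behind
\cite[Lemma~4.1]{Zeilberger1990}. Bounding a dimension by passing to a common
denominator is the method of Bernstein~\cite{Bernstein1972} and of Wilf and
Zeilberger~\cite{Wilf1992}.

\section{Mixed hypergeometric terms}\label{SECT:terms}

We work in the setting of~\cite{ChenKoutschan2019}. The field $\bF$ is
algebraically closed of characteristic zero, the continuous variables are
$\vt=(t_1,\dots,t_m)$, the discrete ones are $\vk=(k_1,\dots,k_n)$, and
$\bK=\bF(\vt,\vk)$. We write $D_i=\partial/\partial t_i$, let $S_j$ be the shift
$k_j\mapsto k_j+1$, and put $S^{\vv}=S_1^{v_1}\cdots S_n^{v_n}$ for
$\vv\in\bZ^n$. Let $\bU$ be a universal differential extension of~$\bF(\vt)$. A
\emph{sequence} is a map $\bN^n\to\bU$. We extend sequences by zero to~$\bZ^n$,
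and let the $D_i$, the $S^{\vv}$ and the polynomials in $\bF[\vt,\vk]$ act on
all maps $\bZ^n\to\bU$.

For two such maps, $X\eqa Y$ means that $pX=pY$ for some nonzero
$p\in\bF[\vk]$. We call $X$ \emph{trivial} if $X\eqa0$. A nonzero polynomial in
$\bF[\vt,\vk]$ is invertible modulo~$\eqa$, so the classes of maps form a
$\bK$-algebra, on which the $D_i$ and $S^{\vv}$ act and commute.

\begin{define}[Hypergeometric terms, conjugacy]\label{DEF:term}
A nontrivial sequence $H$ is a \emph{hypergeometric term} if there are
$a_i\in\bK$ and $b_j\in\bK\setminus\{0\}$, its \emph{certificates}, with
\begin{equation}\label{EQ:cert}
  D_iH\eqa a_iH\quad(1\le i\le m),\qquad S_jH\eqa b_jH\quad(1\le j\le n).
\end{equation}
Terms with equal certificates are called \emph{conjugate}.
\end{define}

Multiplication by suitable nonzero polynomials turns~\eqref{EQ:cert} into exact
equations with polynomial coefficients, which is the form used
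in~\cite{ChenKoutschan2019}. Nontriviality makes the certificates unique. It is
implicit in the notion of conjugacy, since a trivial sequence
satisfies~\eqref{EQ:cert} for all $a_i$ and~$b_j$.

Modulo $\eqa$, a term $H$ spans a one-dimensional space $\bK H$ that is stable
under all $D_i$ and~$S^{\vv}$. Each nonzero element of $\bK H$ is the class of
a hypergeometric term, and the quotient of two such elements is a well-defined
element of~$\bK$.

For $x\in\bF$ put $[x]=x$ if $x\ne0$, and $[0]=1$. The \emph{nonvanishing
rising factorial} of~\cite{AbramovPetkovsek2002} is given, for $\alpha\in\bF$,
by
\begin{equation}\label{EQ:rising}
  (\alpha)^*_0=1,\qquad (\alpha)^*_{s+1}=[\alpha+s]\,(\alpha)^*_s\quad(s\in\bZ).
\end{equation}
For $g\in\bF(\vt)$ and $\gamma\in\bF$, the symbols $\exp(g)$ and $g^\gamma$
(with $g\neq0$ in the latter) denote nonzero elements of $\bU$ with logarithmic
derivatives $D_ig$ and $\gamma D_ig/g$, respectively.

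\begin{define}[Properness]\label{DEF:proper}
A term is \emph{proper} if on $\bN^n$ it equals $pET$, where
$p\in\bF[\vt,\vk]\setminus\{0\}$ and
\begin{equation}\label{EQ:ET}
  E=\exp(g_0)\prod_{\ell=1}^Lg_\ell^{\gamma_\ell}\prod_{j=1}^nh_j^{k_j},\qquad
  T=\prod_{i=1}^I\bigl((\alpha_i)^*_{\vv_i\cdot\vk}\bigr)^{\varepsilon_i}.
\end{equation}
Here $g_0\in\bF(\vt)$, $g_\ell,h_j\in\bF(\vt)\setminus\{0\}$,
$\gamma_\ell,\alpha_i\in\bF$, $\vv_i\in\bZ^n$ and $\varepsilon_i=\pm1$. The
conjugates of proper terms are called \emph{conjugate-proper}.
\end{define}

The constant powers $\mu_j^{k_j}$ that appear in~\cite{ChenKoutschan2019} are
absorbed into the~$h_j^{k_j}$. Both $E$ and $T$ are defined and nonzero at every
point of~$\bZ^n$.

\section{Zeros and poles of hypergeometric terms}\label{SECT:orders}

By a \emph{prime} we mean an irreducible polynomial $q\in\bF[\vt,\vk]$ that
does not lie in~$\bF[\vt]$, taken up to a constant factor. We write $\ord_q$
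for the $q$-adic valuation on~$\bK$, and $j(q)$ for the least $j$ such that
$k_j$ occurs in~$q$. Shifting $q$ does not change~$j(q)$. A prime is
\emph{integer-linear} if it has the form $\alpha+\vv\cdot\vk$ with
$\alpha\in\bF$ and $\vv\in\bZ^n$.

Suppose that $S^{\vv}q=cq$ with $c\in\bF$. The terms of highest degree show
that $c=1$. Then $q(\vt,\vk+s\vv)-q(\vt,\vk)$ vanishes for all integers~$s$,
hence identically in~$s$, and therefore
\begin{equation}\label{EQ:stab}
  v_1\frac{\partial q}{\partial k_1}+\dots+v_n\frac{\partial q}{\partial k_n}=0.
\end{equation}
In particular, for $j=j(q)$ the primes $S_j^sq$ with $s\in\bZ$ are distinct. It
follows that every nonzero $f\in\bK$ satisfies
\begin{equation}\label{EQ:far}
  \ord_q(S_j^sf)=\ord_{S_j^{-s}q}(f)=0\qquad\text{for all large }s.
\end{equation}

\begin{define}[Order]\label{DEF:order}
Let $H$ be a hypergeometric term, $q$ a prime, and $j=j(q)$. The \emph{order}
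of $H$ at $q$ is
\begin{equation}\label{EQ:order}
  \nu_q(H)=\lim_{s\to\infty}\ord_q\bigl(H/S_j^sH\bigr)
          =-\sum_{s\ge0}\ord_{S_j^{-s}q}(b_j).
\end{equation}
We also set $\nu_q(0)=\infty$.
\end{define}

The two expressions agree because $S_j^sH/H=b_j\,(S_jb_j)\cdots(S_j^{s-1}b_j)$,
and the sum is finite by~\eqref{EQ:far}. Since shift certificates multiply, the
order of a nontrivial product of terms is the sum of their orders.

\begin{lemma}\label{LEM:rules}
Let $H$ be a hypergeometric term and $q$ a prime.
\begin{enumerate}
\item[(i)] $\nu_q(fH)=\ord_q(f)+\nu_q(H)$ for all $f\in\bK$.
\item[(ii)] $\nu_q(S^{\vv}H)=\nu_{S^{-\vv}q}(H)$ for all $\vv\in\bZ^n$. Hence
\begin{equation}\label{EQ:jump}
  \ord_q\bigl(S^{\vv}H/H\bigr)=\nu_{S^{-\vv}q}(H)-\nu_q(H).
\end{equation}
\item[(iii)] Suppose that $t_i$ occurs in~$q$. Then $\ord_q(a_i)=-1$ if
$\nu_q(H)\ne0$, and $\ord_q(a_i)\ge0$ if $\nu_q(H)=0$. Hence $D_i$ lowers a
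negative order at $q$ by exactly one, and keeps a nonnegative order
nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=j(q)$, let $s$ be large, and put $r=H/S_j^sH$. Replacing $H$ by $fH$
with $f\ne0$ multiplies $r$ by $f/S_j^sf$, so (i) follows from~\eqref{EQ:far}.
Replacing $H$ by $S^{\vv}H$ replaces $r$ by $S^{\vv}r$, which gives~(ii).
For~(iii), write $r=q^{\nu_q(H)}r_0$ with $\ord_q(r_0)=0$. Differentiating
$H\eqa rS_j^sH$ yields
\[
  a_i=\nu_q(H)\,\frac{D_iq}{q}+\frac{D_ir_0}{r_0}+S_j^sa_i .
\]
The last two summands have no pole at~$q$, whereas $D_iq/q$ has a simple one.
\end{proof}

The primes that are not integer-linear are of two kinds.

\begin{lemma}\label{LEM:kinds}
Let $q$ be a prime that is not integer-linear, and let $j=j(q)$. Then at least
one of the following holds:
\begin{enumerate}
\item[(C)] some $t_i$ occurs in $q$;
\item[(D)] for some $j'\ne j$, the primes $S_j^xS_{j'}^yq$ with $(x,y)\in\bZ^2$
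are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
If both fail, then $q\in\bF[\vk]$. Since $\partial q/\partial k_j\ne0$,
Equation~\eqref{EQ:stab} gives for each $j'\ne j$ a number $c_{j'}\in\bQ$ with
$\partial q/\partial k_{j'}=c_{j'}\,\partial q/\partial k_j$. So $q$ is a
polynomial in $k_j+\sum_{j'\ne j}c_{j'}k_{j'}$. It has degree one because it is
irreducible and $\bF$ is algebraically closed. Thus $q$ is integer-linear.
\end{proof}

\begin{prop}\label{PROP:finite}
For a hypergeometric term $H$, all but finitely many of the primes $q$ with
$\nu_q(H)\ne0$ are integer-linear.
\end{prop}

\begin{proof}
A prime of kind (C) with $\nu_q(H)\ne0$ divides the denominator of some~$a_i$,
by Lemma~\ref{LEM:rules}(iii). There are finitely many of these.

Now fix $j$ and $j'$, and consider the primes with $j(q)=j$ that satisfy (D)
for this~$j'$. Call their orbits under $S_j^{\pm1}$ \emph{rows} and their
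orbits under $S_{j'}^{\pm1}$ \emph{columns}. Columns are infinite, and a row
meets a column at most once. Let $Z$ be the finite set of primes at which $b_j$
or $b_{j'}$ has a zero or a pole. By~\eqref{EQ:order}, the order of $H$
vanishes on every row that misses~$Z$. So the nonzero orders lie in finitely
many rows, and each column contains a prime of order zero. On a column that
misses~$Z$ the order is constant by~\eqref{EQ:jump}, hence zero. The nonzero
orders therefore lie in finitely many rows and in finitely many columns, so
they are finite in number.
\end{proof}

\section{Structure of mixed hypergeometric terms}\label{SECT:structure}

Orders do not see factors that depend on $\vt$ alone. These are described by
the following result of Christopher~\cite{Christopher1999} and
\.Zo{\l}\c{a}dek~\cite{Zoladek1998}. For completeness we include the known
residue argument, as in \cite[Thm.~8]{ChenKoutschan2019} and
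\cite[Sect.~3]{ChenCoxWang2026}.

\begin{lemma}\label{LEM:closed}
If $a_1,\dots,a_m\in\bF(\vt)$ satisfy $D_ia_{i'}=D_{i'}a_i$ for all $i,i'$,
then there are $g_0,\dots,g_L\in\bF(\vt)$ and $\gamma_1,\dots,\gamma_L\in\bF$
with $a_i=D_ig_0+\sum_{\ell=1}^L\gamma_\ell D_ig_\ell/g_\ell$ for all~$i$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Let
$\bE=\bF(t_2,\dots,t_m)$. Hermite reduction in $t_1$ gives
$a_1=D_1g_0+\sum_\beta\gamma_\beta/(t_1-\beta)$, with $g_0\in\bF(\vt)$,
distinct $\beta\in\overline{\bE}$, and $\gamma_\beta\in\overline{\bE}$. For
$i\ge2$ the residue of $D_ia_1$ at $\beta$ is $D_i\gamma_\beta$, while $D_1a_i$
has no residues. So $\gamma_\beta$ is a constant of~$\overline{\bE}$, that is,
$\gamma_\beta\in\bF$. Poles that are conjugate over $\bE$ thus have equal
residues. The sum over $\beta$ is therefore
$\sum_\ell\gamma_\ell D_1g_\ell/g_\ell$, where the $g_\ell\in\bE[t_1]$ are the
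minimal polynomials of the~$\beta$. Subtract
$D_ig_0+\sum_\ell\gamma_\ell D_ig_\ell/g_\ell$ from each~$a_i$. This preserves
the hypothesis and makes $a_1=0$. Then $D_1a_i=0$, so $a_i\in\bE$ for all~$i$,
and the induction hypothesis applies.
\end{proof}

We now rebuild a term from its orders. The result is the structure theorem of
\cite[Sect.~4]{ChenKoutschan2019}, with an explicit rational factor.

\begin{theorem}\label{THM:structure}
Every hypergeometric term $H$ is conjugate to a term $fET$, with $E$ and $T$ as
in~\eqref{EQ:ET} and
\[
  f=\prod_{q\text{ not integer-linear}}q^{\nu_q(H)}.
\]
\end{theorem}

\begin{proof}
The product is finite by Proposition~\ref{PROP:finite}. To construct~$T$, write
each integer-linear prime uniquely as $\lambda=\alpha+\vv\cdot\vk$, where the
entries of $\vv$ have greatest common divisor~$1$ and the first nonzero entry
$v_j$ is positive. The shifts of $\lambda$ are the primes $\lambda+r$ with
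$r\in\bZ$, and no other prime occurs in the certificates of
$\Gamma_\lambda=(\alpha)^*_{\vv\cdot\vk}$. Since
\[
  \Gamma_\lambda/S_j^s\Gamma_\lambda
  =\frac{1}{\lambda(\lambda+1)\cdots(\lambda+sv_j-1)},
\]
the term $\Gamma_\lambda$ has order $-1$ at $\lambda,\lambda+1,\lambda+2,\dots$
and order $0$ at all other primes.

Put $e_\lambda=\nu_{\lambda-1}(H)-\nu_\lambda(H)$. If $\vw\in\bZ^n$ satisfies
$\vv\cdot\vw=1$, then $e_\lambda=\ord_\lambda(S^{\vw}H/H)$ by~\eqref{EQ:jump}.
So each class $\lambda+\bZ$ carries only finitely many nonzero exponents.
By~\eqref{EQ:order}, it carries none unless it contains a zero or a pole of
some~$b_j$. Hence $T=\prod_\lambda\Gamma_\lambda^{e_\lambda}$ is a finite
product. Equation~\eqref{EQ:order} also shows that $\nu_{\lambda-r}(H)=0$ for
large~$r$, so telescoping gives
\[
  \nu_\lambda(T)=-\sum_{r\ge0}e_{\lambda-r}=\nu_\lambda(H).
\]

The term $H_1=H/(fT)$ thus has order zero at every prime. By~\eqref{EQ:jump},
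no prime is a zero or a pole of $h_j=S_jH_1/H_1$, which means that
$h_j\in\bF(\vt)$. The term $H_2=H_1/\prod_jh_j^{k_j}$ satisfies
$S_jH_2\eqa H_2$ for all~$j$. Because the operators commute, its certificates
$\bar a_i=D_iH_2/H_2$ satisfy $S_j\bar a_i=\bar a_i$ and
$D_i\bar a_{i'}=D_{i'}\bar a_i$. The first relation puts them in~$\bF(\vt)$. By
Lemma~\ref{LEM:closed}, $H_2$ is then conjugate to a term
$\exp(g_0)\prod_\ell g_\ell^{\gamma_\ell}$, and so $H$ is conjugate to~$fET$.
\end{proof}

\section{Holonomic functions}\label{SECT:holo}

As in~\cite{ChenKoutschan2019}, a sequence $H$ is \emph{holonomic} if its
generating function $G=\sum_{\vk\in\bN^n}H(\vk)\vz^{\vk}\in\bU[[\vz]]$ generates
a holonomic module over the Weyl algebra in $\vt$ and~$\vz$ over~$\bF$. Let
$B_N$ be the space of operators of total degree at most $N$ in the $t_i$,
$z_j$, $D_i$ and $\partial/\partial z_j$. For $G\ne0$ and large~$N$, the
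dimension of $B_NG$ is a polynomial in $N$ of degree at least $m+n$, and
holonomicity means that the degree is exactly $m+n$
\cite[Chaps.~9--10]{Coutinho1995}. Thus $H$ is holonomic if and only if
\[
  \dim_{\bF}B_NG=O(N^{m+n}).
\]
We need nothing else from the theory of holonomic modules.

It is convenient to state this condition in terms of~$H$, by the usual
dictionary between differential and shift operators
\cite[Sect.~1.2]{LoeserSabbah1991}. Let $A_N$ be the $\bF$-span of the monomials
\begin{equation}\label{EQ:monomial}
  \Omega=\vt^{\va}\vk^{\vb}D^{\vc}S^{\vu},\qquad
  |\va|+|\vb|+|\vc|+|\vu|\le N,
\end{equation}
where $\va,\vc\in\bN^m$, $\vb\in\bN^n$, $\vu\in\bZ^n$, and $|\cdot|$ is the sum
of the absolute values of the entries. The commutation rules give
$A_NA_{N'}\subseteq A_{N+N'}$. The elements of $A_NH$ are actual maps
on~$\bZ^n$, not classes modulo~$\eqa$.

\begin{lemma}\label{LEM:growth}
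A sequence $H$ is holonomic if and only if $\dim_{\bF}A_NH=O(N^{m+n})$.
\end{lemma}

\begin{proof}
Identify power series with their coefficient sequences. Then $z_j$,
$\partial/\partial z_j$ and $z_j\,\partial/\partial z_j$ act as $S_j^{-1}$,
$(k_j+1)S_j$ and $k_j$, respectively. Hence $B_NG\subseteq A_{2N}H$.
Conversely, for $\vw=(N,\dots,N)$ the operator
$S^{-\vw}\Omega=\vt^{\va}(\vk-\vw)^{\vb}D^{\vc}S^{\vu-\vw}$ contains no positive
power of a shift. So the injective map $S^{-\vw}$ sends $A_NH$ into
$B_{(n+2)N}G$.
\end{proof}

\section{Proof of the conjecture}\label{SECT:proof}

We first bound the dimension of $A_NH$ from above for proper terms. After a
common factor is removed, the elements of this space are polynomials of degree
$O(N)$, but only piecewise. The pieces come from the boundary of $\bN^n$ and
from the zeros omitted in~\eqref{EQ:rising}.

\begin{prop}\label{PROP:upper}
Proper terms are holonomic.
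\end{prop}

\begin{proof}
Let $H=\chi pET$, where $\chi$ is the indicator function of~$\bN^n$ and $p,E,T$
are as in Definition~\ref{DEF:proper}. Consider the $n+I$ linear forms $k_j$
and $\vv_i\cdot\vk$. For $M\in\bN$, place two points of $\bZ^n$ in the same
\emph{cell} if each form takes the same value at both, or is greater than $M$
at both, or is less than $-M$ at both. Let $V_M$ be the space of maps
$\bZ^n\to\bF[\vt]$ that agree on each cell with a polynomial in $\bF[\vt,\vk]$
of total degree at most~$M$.

The cells fall into at most $3^{n+I}$ types, according to whether each form
lies below, in, or above $[-M,M]$. Fix a type, and let $\rho$ be the rank of
the forms that lie in $[-M,M]$. There are at most $(2M+1)^\rho$ cells of this
type. On each of them $\rho$ of the variables $k_j$ are affine functions of the
others, so each contributes at most $(M+1)^{m+n-\rho}$ to the dimension
of~$V_M$. Therefore
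\begin{equation}\label{EQ:cells}
  \dim_{\bF}V_M\le3^{n+I}(2M+1)^{m+n}.
\end{equation}

Now let $\Omega$ be a monomial as in~\eqref{EQ:monomial}. Since $\chi$ and $T$
take values in~$\bF$,
\[
  \Omega H=S^{\vu}\chi\cdot S^{\vu}T\cdot\Omega(pE).
\]
We have $S_jE=h_jE$ and $D_iE/E\in\bF(\vt)[\vk]$. Choose a nonzero
$g\in\bF[\vt]$ such that all $gh_j^{\pm1}$ and all $gD_iE/E$ are polynomials.
For a polynomial~$P$, each of the operators $1,t_i,k_j,D_i,S_j^{\pm1}$ sends
$Pg^{-s}E$ to $P'g^{-s-1}E$, where $P'$ is a polynomial with
$\deg P'\le\deg P+c$ and the integer $c\ge1$ does not depend on $P$ or~$s$.
Hence $\Omega(pE)=Pg^{-N}E$ for a polynomial $P$ of degree at most $\deg p+cN$.

Enlarge $c$ so that $|\vv_i|\le c$ for all~$i$, and define the nowhere
vanishing map
\[
  Q=\prod_{i=1}^I\ \prod_{s=-cN}^{cN}[\alpha_i+\vv_i\cdot\vk+s].
\]
By~\eqref{EQ:rising}, $Q\,S^{\vu}T/T$ is a product of these same $O(N)$
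brackets, each with exponent $0$, $1$ or~$2$. We obtain
\begin{equation}\label{EQ:common}
  \Omega H=\frac{ET}{g^NQ}\cdot
  \Bigl(S^{\vu}\chi\cdot\frac{Q\,S^{\vu}T}{T}\cdot P\Bigr).
\end{equation}
Take $M=CN$, where the integer $C$ is large and depends only on~$H$. Then
$S^{\vu}\chi$ is constant on each cell. The zero set in $\bZ^n$ of each
$\alpha_i+\vv_i\cdot\vk+s$ with $|s|\le cN$ is a union of cells, possibly
empty, so each bracket is a polynomial of degree at most one on each cell. Thus
the expression in parentheses in~\eqref{EQ:common} lies in~$V_{CN}$. The factor
in front of it does not depend on~$\Omega$, so
$\dim_{\bF}A_NH\le\dim_{\bF}V_{CN}$. Now apply~\eqref{EQ:cells} and
Lemma~\ref{LEM:growth}.
\end{proof}

For the converse we show that one pole at a prime that is not integer-linear
makes $A_NH$ too large.

\begin{prop}\label{PROP:lower}
If $H$ is a holonomic hypergeometric term, then $\nu_q(H)\ge0$ for every prime
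$q$ that is not integer-linear.
\end{prop}

\begin{proof}
Suppose that $\nu_q(H)<0$ for such a prime, and let $j=j(q)$. Order pairs of
integers lexicographically. In each case of Lemma~\ref{LEM:kinds} we define
maps $H_{x,y}\in A_{x+y}H$ and shifts $q_{x,y}$ of~$q$, for $(x,y)\in\bN^2$,
such that
\begin{equation}\label{EQ:triangular}
  \nu_{q_{x,y}}(H_{x,y})<\nu_{q_{x,y}}(H_{x',y'})
  \qquad\text{whenever }(x',y')<(x,y).
\end{equation}
All orders below are computed with Lemma~\ref{LEM:rules}.

In case (C), Proposition~\ref{PROP:finite} allows us to replace $q$ by a shift
so that $\nu_q(H)<0$ and $H$ has nonnegative order at $S_j^xq$ for all $x>0$.
Put $H_{x,y}=S_j^xD_i^yH$ and $q_{x,y}=S_j^xq$. The left side
of~\eqref{EQ:triangular} is $\nu_q(H)-y<0$. The right side is the order of
$D_i^{y'}H$ at $S_j^{x-x'}q$. It is nonnegative if $x'<x$, and it equals
$\nu_q(H)-y'$ if $x'=x$ and $y'<y$.

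In case (D), we likewise arrange that $\nu_q(H)<0$ and $H$ has nonnegative
order at $S_j^xS_{j'}^yq$ for all $(x,y)>(0,0)$ in~$\bZ^2$. Put
$H_{x,y}=S_j^xS_{j'}^yH$ and $q_{x,y}=S_j^xS_{j'}^yq$. The left side
of~\eqref{EQ:triangular} is $\nu_q(H)<0$. The right side is the order of $H$ at
$S_j^{x-x'}S_{j'}^{y-y'}q$, which is nonnegative.

Consider a finite sum $\sum c_{x,y}H_{x,y}$ whose coefficients
$c_{x,y}\in\bF[\vt,\vk]$ are free of $k_j$ and not all zero. No shift of $q$
divides a nonzero coefficient, because $k_j$ occurs in~$q$. Let $(x,y)$ be the
largest pair with $c_{x,y}\ne0$. By~\eqref{EQ:triangular}, its summand has
smaller order at $q_{x,y}$ than all the others. By Lemma~\ref{LEM:rules}(i),
the sum is then nonzero in~$\bK H$, and so it is nonzero as a map.

Consequently the maps $\mu H_{x,y}$, where $\mu$ runs through the monomials in
the $m+n-1$ variables other than~$k_j$, are linearly independent over~$\bF$.
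Those with $\deg\mu+x+y\le N$ lie in~$A_NH$. Hence
\[
  \dim_{\bF}A_NH\ge\binom{N+m+n+1}{m+n+1},
\]
which contradicts Lemma~\ref{LEM:growth}.
\end{proof}

The two bounds give the conjugate version of Conjecture~\ref{CONJ:wz}.

\begin{theorem}[Chen and Koutschan~\cite{ChenKoutschan2019}]\label{THM:main}
For a hypergeometric term $H$ over $\bF(\vt,\vk)$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $H$ is conjugate-proper;
\item[(ii)] $H$ is conjugate to a holonomic term.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{PROP:upper} shows that (i) implies~(ii). Assume~(ii). Orders
depend only on the certificates, so Proposition~\ref{PROP:lower} gives
$\nu_q(H)\ge0$ for every prime $q$ that is not integer-linear. The rational
function $f$ in Theorem~\ref{THM:structure} is then a polynomial, and $H$ is
conjugate to the proper term~$fET$.
\end{proof}

\section{Conclusion}

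We have derived the conjugate version of the Wilf--Zeilberger conjecture from
the orders $\nu_q(H)$ and two dimension counts. The argument covers all $m$
and~$n$, and for $m=0$ it reproves the theorem of Abramov and Petkov\v{s}ek. It
also shows that both conditions of Theorem~\ref{THM:main} are equivalent to a
third: every prime at which $H$ has negative order is integer-linear.
By~\eqref{EQ:order}, this condition involves only the shift certificates.

Chen and Koutschan also ask for a piecewise version in the mixed setting and
for a version with $q$-shifts. We have not treated either. Orders cannot
distinguish conjugate terms, so the piecewise question will need information
about the values of the sequence as well.

\end{document}
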